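\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Hypercyclic subspaces of weighted shifts]{A short proof of Menet's theorem on hypercyclic subspaces of weighted shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and self-contained proof of Menet's characterization [Adv. Math. 255 (2014)] of the weighted shifts with a hypercyclic subspace on a class of K\"othe sequence spaces containing $l^p$, $c_0$ and the space of entire functions. The subspace is obtained by cutting one hypercyclic vector into pieces. The theory of basic sequences, the Hypercyclicity Criterion and spectral theory play no role. We then show that one further argument gives a characterization without Menet's restriction on the K\"othe matrix.
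\end{abstract}
\maketitle

\section*{Introduction}

Let $T$ be a continuous linear operator on a real or complex Fr\'echet space. A vector with a dense orbit under $T$ is called hypercyclic, and so is $T$ when it has such a vector. By a hypercyclic subspace we mean a closed subspace of infinite dimension consisting, apart from $0$, of hypercyclic vectors. The first examples are due to Bernal and Montes \cite{Bernal}, and Montes \cite{Montes} showed that a hypercyclic multiple of the backward shift has none. Le\'on and Montes \cite{LeonMontes} determined by spectral methods which weighted shifts on the complex space $l^2$ have a hypercyclic subspace, and Shkarin \cite{Shkarin} found one for differentiation on the space $H(\mathbb{C})$ of entire functions.

These three results on shifts are contained in the main theorem of \cite{Menet}, which we now recall. Let $A=(a_{j,k})_{j,k\ge1}$ satisfy $0<a_{j,k}\le a_{j+1,k}$. The K\"othe space $\lambda^p(A)$, $1\le p<\infty$, consists of the sequences $x$ such that $(a_{j,k}x_k)_k\in l^p$ for every $j$, and $p_j(x)$ denotes the norm of this element of $l^p$. The space $c_0(A)$ is defined in the same way from $c_0$. Given non-zero scalars $w_k$, the weighted shift $B_w$ sends $x$ to $(w_{k+1}x_{k+1})_{k\ge1}$. Put
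\[
\Delta(j,m)=\sup_{n\ge1}\,\inf_{k\ge1}\frac{|w_{k+1}\cdots w_{k+n}|\,a_{j,k}}{a_{m,k+n}}.
\]

\begin{theorem}[{\cite[Theorem 4.5]{Menet}}]\label{main}
Let $B_w$ be a hypercyclic weighted shift on the real or complex space $X=\lambda^p(A)$ or $X=c_0(A)$. Let $J\ge1$ be such that for all $j,m\ge1$ there is $m'\ge1$ with
\begin{equation}\label{matrix}
\sup_{n\ge0}\,\limsup_{k\to\infty}\frac{a_{j,k}\,a_{m,k+n}}{a_{J,k}\,a_{m',k+n}}<\infty .
\end{equation}
Then the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $B_w$ has a hypercyclic subspace;
\item $\Delta(J,m)\le1$ for some $m\ge1$;
\item $\Delta(J,m)<\infty$ for some $m\ge1$.
\end{enumerate}
\end{theorem}

The only proof of the full statement that we know is the original one. It begins by extending the criteria of Le\'on and M\"uller \cite{Leon} to Fr\'echet spaces. For existence, it uses the fact that hypercyclic shifts satisfy the Hypercyclicity Criterion, four lemmas on the construction and stability of basic sequences, and two successive perturbations of such sequences \cite[Theorems 1.10 and 1.11]{Menet}. For non-existence, it goes through general criteria involving subspaces of finite codimension \cite[Theorems 1.13 and 2.2]{Menet}. The later characterizations in \cite{Menet2} also rest on perturbations of basic sequences. The proof below consists of two propositions and a lemma, followed by two applications of \eqref{matrix}, and it quotes no result from linear dynamics.

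The first section contains the main simplification. We cut a single hypercyclic vector $h$ into finite pieces and distribute them among infinitely many disjointly supported vectors. The pieces of $h$ are then all controlled at once by a tail of $h$, so there are no series of errors to sum. Two recent constructions are close to this one. Albuquerque, Alves, Botelho and F\'avaro \cite{AABF} use disjointly supported generators, each made of a unit vector and of forward shifts of target vectors, for shifts on $l^p$ with $\sum_k|w_1\cdots w_k|^{-p}<\infty$. Barbosa \cite{Barbosa} starts, as we do, from one hypercyclic vector, and removes the Hypercyclicity Criterion from the spectral characterization of \cite{Gonzalez} on complex Banach spaces. He uses the essential spectrum and a compactness argument to select a basic sequence in the span of the orbit.

The second section treats non-existence, by a gliding hump argument of the kind used in \cite{Montes}, \cite{Leon} and \cite[Chapter 10]{Karl}. Theorem \ref{main} is deduced in the third section. The fourth section, on which that proof does not depend, gives a characterization that is valid without \eqref{matrix}.

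\section{Hypercyclic subspaces from one hypercyclic vector}

We first remove the weights. The map $x\mapsto(w_1\cdots w_kx_k)_k$ carries $X$, isometrically for each $p_j$, onto the K\"othe space of the same type with matrix
\[
v_j(k)=a_{j,k}/|w_1\cdots w_k|,
\]
and it turns $B_w$ into the shift $Bx=(x_{k+1})_{k\ge1}$. From now on $X$ denotes this new space. Thus $B$ is continuous on $X$, the unit vectors satisfy $p_j(e_k)=v_j(k)$, and
\[
\Delta(j,m)=\sup_{n\ge1}\,\inf_{k\ge1}\frac{v_j(k)}{v_m(k+n)}.
\]
Let $Q_nx$ be obtained from $x$ by replacing its first $n$ coordinates by $0$. Then $Q_nx\to0$ for every $x\in X$. If $y\in X$ and $|x|\le|y|$ coordinatewise, then $x\in X$ and $p_j(x)\le p_j(y)$. Finally, a dense sequence in $X$ remains dense when finitely many of its terms are deleted.

The hypothesis of the next result is a form, for shifts, of the one in \cite[Theorem 20]{Leon} and \cite[Theorem 1.11]{Menet}.

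\begin{prop}\label{exist}
Let $B$ be hypercyclic. Assume that there are integers $m_j\ge1$ and constants $C_j>0$ such that, for every $N\ge1$, some finitely supported vector $u=Q_Nu\ne0$ satisfies
\begin{equation}\label{good}
p_j(B^nu)\le C_j\,p_{m_j}(u)\qquad(1\le j,n\le N).
\end{equation}
Then $B$ has a hypercyclic subspace.
\end{prop}

\begin{proof}
Fix a hypercyclic vector $h$. Take a map $\sigma:\mathbb{N}\to\mathbb{N}$ and vectors $y_l\in X$ such that $\{y_l:\sigma(l)=i\}$ is dense for every $i\ge1$. Let $N_0=1$. At step $l\ge1$, let $u_l$ be given by the hypothesis for $N=N_{l-1}$, with $p_1(u_l)=1$. Then choose first $n_l\ge\max\operatorname{supp}u_l$ and next $N_l>n_l$ so that
\begin{equation}\label{choice}
p_l(B^{n_l}h-y_l)<1/l\qquad\text{and}\qquad p_l(B^{n_l}Q_{N_l}h)<1/l .
\end{equation}
The vector $u_l$ is supported in $(N_{l-1},n_l]$. Let $h_l$ be the restriction of $h$ to $(n_l,N_l]$, and let $M$ be the space of all $x\in X$ which can be written, coordinatewise, as
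\[
x=\sum_{l\ge1}\big(t_lu_l+t_{\sigma(l)}h_l\big)
\]
with scalars $t_l$. Each $t_l$ is a fixed multiple of one coordinate of $x$, so $M$ is defined by continuous linear equations and is closed. It has infinite dimension, since it contains the disjointly supported vectors $u_i+\sum_{\sigma(l)=i}h_l$, $i\ge1$.

Let $x\in M\setminus\{0\}$. After scaling, $t_i=1$ for some $i$, and we have $|t_r|\le p_1(x)$ for all $r$. Fix $j$, take $l\ge j$ with $\sigma(l)=i$, and put $z=\sum_{r>l}t_ru_r$. Since $x$ and $h$ agree on $(n_l,N_l]$,
\[
|Q_{n_l}(x-h)|\le|z|+(1+p_1(x))\,|Q_{N_l}h|\qquad\text{and}\qquad|z|\le|Q_{N_l}x| .
\]
For $r>l$, the vector $u_r$ satisfies \eqref{good} with this $j$ and $n=n_l$. So does $z$, because the $u_r$ have disjoint supports, as do the $B^{n_l}u_r$. Using $B^{n_l}=B^{n_l}Q_{n_l}$ and \eqref{choice}, we get
\[
p_j(B^{n_l}x-y_l)\le C_j\,p_{m_j}(Q_{N_l}x)+\frac{2+p_1(x)}{l}.
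\]
Hence $B^{n_l}x-y_l\to0$ as $l\to\infty$ in $\sigma^{-1}(i)$, and $x$ is hypercyclic.
\end{proof}

\section{Conditions excluding hypercyclic subspaces}

We consider a uniform and a local condition of expansion. The local one is taken from \cite[Lemma 4.2]{Menet}.

\begin{definition}
We say that \emph{condition} $(U)$ holds if there is $j\ge1$ such that
\[
\lim_{n\to\infty}\,\inf_{k\ge1}\frac{v_j(k)}{v_m(k+n)}=\infty\qquad\text{for every }m\ge1 .
\]
Given $j\ge1$, we say that \emph{condition} $(E_j)$ holds if for every $m\ge1$ there are $d\ge1$ and $0<\theta<1$ such that
\begin{equation}\label{local}
v_m(k)\le\theta\max_{1\le n\le d}v_j(k-n)\qquad\text{for all large }k .
\end{equation}
\end{definition}

\begin{prop}\label{nonexist}
If $(U)$ holds, then $B$ has no hypercyclic subspace.
\end{prop}

\begin{proof}
By $(U)$ there are $j$ and integers $n_l$ such that
\[
p_j(B^nx)\ge4^l\,p_l(Q_nx)\qquad(l\ge1,\ n\ge n_l,\ x\in X).
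\]
Let $M$ be a closed subspace of infinite dimension and let $N_0=0$. At step $l\ge1$, choose first $N_l>\max(N_{l-1},n_{l+1})$ and next $z_l\in M$ so that
\[
p_l\big(Q_{N_l}(z_1+\dots+z_{l-1})\big)\le4^{-l}/3,\qquad Q_{N_l}z_l=z_l,\qquad p_l(z_l)=4^{-l}.
\]
This is possible because the middle condition consists of finitely many linear equations and $p_l$ is a norm. The series $\sum_lz_l$ converges to some $x\in M$, and
\[
p_l(Q_{N_l}x)\ge4^{-l}-\frac{4^{-l}}3-\sum_{r>l}4^{-r}=\frac{4^{-l}}3 .
\]
For $l\ge2$ and $N_{l-1}\le n\le N_l$ it follows that $p_j(B^nx)\ge4^lp_l(Q_{N_l}x)\ge1/3$. So $x$ is neither zero nor hypercyclic.
\end{proof}

The next lemma replaces the iterations in \cite[Theorem 2.2 and Lemma 4.2]{Menet}. The point is to work with the least non-increasing majorant of $v_j$.

\begin{lemma}\label{majorant}
If $(E_j)$ holds for some $j$, then $(U)$ holds.
\end{lemma}

\begin{proof}
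Take $d$, $\theta$ and $k_0>d$ such that \eqref{local} holds for $m=j$ and $k\ge k_0$. From $k_0$ on, no term of $v_j$ exceeds all the preceding ones, so $g(k)=\sup_{i\ge k}v_j(i)$ is finite. By \eqref{local},
\begin{equation}\label{decay}
g(k)\le\theta\,g(k-d)\qquad(k\ge k_0).
\end{equation}
In particular the supremum $g(k-d)$ is attained at one of $k-d,\dots,k-1$. The continuity of $B,\dots,B^d$ therefore gives $K$ and $j'$ such that, for $k\ge k_0$,
\[
g(k)\le\max_{1\le n\le d}p_j(B^ne_k)\le Kv_{j'}(k).
\]
After enlarging $K$, we have $g(k)\le Kv_{j'}(k)$ for all $k\ge1$.

Now fix $m,s\ge1$, and let $d_m$ be the integer given by $(E_j)$ for $m$. If $n$ is large enough, \eqref{local} and \eqref{decay} give, for all $k\ge1$,
\[
v_m(k+n)\le g(k+n-d_m)\le g(k+k_0+sd)\le\theta^sg(k)\le K\theta^sv_{j'}(k).
\]
As $s$ is arbitrary, $(U)$ holds with the index $j'$.
\end{proof}

\section{Weighted shifts under Menet's condition}

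The quotient in \eqref{matrix} does not change when each $a_{j,k}$ is replaced by $v_j(k)$. The hypothesis of Theorem \ref{main} thus says that for all $j,m$ there are $m'$ and $C>0$ such that, for each fixed $n$,
\begin{equation}\label{transfer}
\frac{v_j(k)}{v_{m'}(k+n)}\le C\,\frac{v_J(k)}{v_m(k+n)}\qquad\text{for all large }k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Delta(J,m)>1$, there are $d\ge1$ and $\theta<1$ such that $v_m(k+d)\le\theta v_J(k)$ for all $k$. With Lemma \ref{majorant} and Proposition \ref{nonexist}, this gives
\[
\neg\text{(iii)}\ \Rightarrow\ \neg\text{(ii)}\ \Rightarrow\ (E_J)\ \Rightarrow\ (U)\ \Rightarrow\ \neg\text{(i)}.
\]
The two implications below show that these five statements are equivalent.

$\neg(E_J)\Rightarrow$ (i). Taking $\theta=1/2$ in \eqref{local}, we find $m$ such that, for every $N$,
\begin{equation}\label{peaks}
\max_{1\le n\le N}v_J(k-n)\le2v_m(k)\qquad\text{for infinitely many }k .
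\end{equation}
Let $m_j$ and $C_j$ be given by \eqref{transfer} for the pair $(j,m)$. For fixed $N$, every large enough $k$ as in \eqref{peaks} satisfies $v_j(k-n)\le2C_jv_{m_j}(k)$ for $1\le j,n\le N$. So Proposition \ref{exist} applies with $u=e_k$.

$(U)\Rightarrow\neg$(iii). By $(U)$ and \eqref{transfer}, for every $m$,
\[
L_m(n):=\liminf_{k\to\infty}\frac{v_J(k)}{v_m(k+n)}\longrightarrow\infty\qquad(n\to\infty).
\]
Choose $d\ge1$ with $L_J(d)>1$. Then $v_J(k+d)\le v_J(k)$ for all but finitely many $k$, so there is $K$ such that $v_J(k+sd)\le Kv_J(k)$ for all $k,s\ge1$. Consequently
\[
\Delta(J,m)\ge\inf_{k\ge1}\frac{v_J(k)}{v_m(k+sd+n)}\ge\frac1K\,\inf_{k>sd}\frac{v_J(k)}{v_m(k+n)} .
\]
Letting $s\to\infty$ gives $\Delta(J,m)\ge L_m(n)/K$ for all $n$, and so $\Delta(J,m)=\infty$.
\end{proof}

\begin{remark}
For $l^p$, $c_0$ and their weighted versions, $a_{j,k}$ does not depend on $j$. Then \eqref{matrix} is trivial, and the criterion reads $\Delta(1,1)\le1$. For $H(\mathbb{C})$ we have $e_k=z^{k-1}$ and $a_{j,k}=j^{k-1}$, and \eqref{matrix} holds with $J=1$ and $m'=jm$. The differentiation operator $D$ is hypercyclic and has $\Delta(1,2)=0$. As in \cite{Menet}, this gives Shkarin's theorem.
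\end{remark}

\begin{remark}
It is also shown in \cite{Menet} that $P(D)$ has a hypercyclic subspace for each polynomial $P$ of degree $d\ge1$. This can be recovered from the case of $D$ by quoting two classical theorems. After a dilation of the variable, $P$ is monic. By Delsarte and Lions \cite{DL}, $P(D)$ is then conjugate to $D^d$ by a linear homeomorphism of $H(\mathbb{C})$. By Ansari's theorem (see \cite[Chapter 6]{Karl}), $D^d$ and $D$ have the same hypercyclic vectors. We do not reprove the results of \cite{Menet} on general operators, on bilateral shifts or on polynomials in other shifts.
\end{remark}

\section{Weighted shifts without Menet's condition}

So far Proposition \ref{exist} has only been applied to unit vectors. By using finite sums of them, we can dispense with \eqref{matrix}. We have not found the resulting statement in the literature.

\begin{theorem}\label{general}
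Let $A$ be any matrix with $0<a_{j,k}\le a_{j+1,k}$, and let $B_w$ be a hypercyclic weighted shift on $\lambda^p(A)$, $1\le p<\infty$, or on $c_0(A)$. Then the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $B_w$ has a hypercyclic subspace;
\item for every $j$ there is $m$ with $\Delta(j,m)\le1$;
\item for every $j$ there is $m$ with $\Delta(j,m)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
As before,
\[
\neg\text{(iii)}\ \Rightarrow\ \neg\text{(ii)}\ \Rightarrow\ (E_j)\text{ for some }j\ \Rightarrow\ (U)\ \Rightarrow\ \neg\text{(i)},
\]
and this time $(U)\Rightarrow\neg$(iii) is immediate. We assume that $(E_j)$ fails for every $j$ and check the hypothesis of Proposition \ref{exist}.

Suppose first that there is $J$ with the following property: for every $j$ there are $C_j$ and $d_j$ such that
\[
v_j(k)\le C_j\max_{1\le n\le d_j}v_J(k-n)\qquad\text{for all large }k .
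\]
Since $(E_J)$ fails, there is $m$ such that \eqref{peaks} holds for every $N$. Given $N$, apply it with $N+\max_{j\le N}d_j$ in place of $N$. We obtain arbitrarily large $k$ such that $v_j(k-n)\le2C_jv_m(k)$ for $1\le j,n\le N$, and we take $u=e_k$.

If there is no such $J$, then for every $j$ there is $m_j$ such that
\[
\limsup_{k\to\infty}\frac{p_{m_j}(e_k)}{\max_{1\le n\le N}p_j(B^ne_k)}=\infty\qquad\text{for every }N .
\]
Fix $N$ and write $q_j(x)=\max_{1\le n\le N}p_j(B^nx)$. We can choose successively multiples $f_1,\dots,f_N$ of distinct vectors $e_k$, $k>N$, with
\[
q_j(f_j)=1\qquad\text{and}\qquad p_{m_j}(f_j)\ge q_j(f_1+\dots+f_{j-1})+N .
\]
Let $u=f_1+\dots+f_N$. Since $q_j(f_r)\le q_r(f_r)=1$ for $r\ge j$, we have for all $j\le N$
\[
q_j(u)\le q_j(f_1+\dots+f_{j-1})+N\le p_{m_j}(f_j)\le p_{m_j}(u).
\]
This is \eqref{good} with $C_j=1$.
\end{proof}

\begin{remark}
For hypercyclic shifts, the sufficient condition for non-existence in \cite[Theorem 4.1]{Menet} is therefore also necessary. This settles, for unilateral shifts on these spaces, the question left open in \cite[Remark 2.4]{Menet}.
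\end{remark}

\end{document}
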